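\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}

\begin{document}
\title{A doubly exponential bound for odd superperfect numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $M\mid\sigma(N)$ and $N\mid\sigma(M)$ for odd integers $M,N$, one of which has at most $k$ distinct prime factors, then $MN<\exp\exp(Ck^3)$. This applies to odd superperfect numbers, where the previous bound was a tower of height proportional to $k$. We also treat pairs with even members, and deduce that only finitely many odd $N$ with $k$ distinct prime factors divide $\sigma(\sigma(N))$.
\end{abstract}
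\maketitle

\section{Introduction}

Write $\sigma(N)$ for the sum of the divisors of $N$, $\omega(N)$ for the number of its distinct prime factors, and $\omega_1(N)$ for the number of primes dividing it exactly once. Following Suryanarayana \cite{Sur}, $N$ is called superperfect if $\sigma(\sigma(N))=2N$. The even superperfect numbers are the numbers $2^{n-1}$ with $2^n-1$ prime. No odd one is known, and any odd one is a square \cite{Kan2,Sur}.

Dandapat, Hunsucker and Pomerance \cite{DHP} and Pomerance \cite{Pom1} studied the wider condition $N\mid\sigma(\sigma(N))$, which has odd solutions such as $15$, $21$ and $1023$. Yamada asked in 2005 whether it has only finitely many odd solutions for each value of $\omega(\sigma(N))$. In \cite{Ymd} he considered the system
\begin{equation}\label{eq:pair}
\sigma(N)=aM,\qquad \sigma(M)=bN
\end{equation}
in positive integers. His main theorem says that, for fixed $a,b,k,k'$, only finitely many odd $M,N$ satisfy \eqref{eq:pair} with $\omega(M)\le k$ and $\omega_1(N)\le k'$. It follows that there are finitely many odd superperfect numbers with $\omega(N)\le k$ or $\omega(\sigma(N))\le k$. His bound is a tower of exponentials whose height is of order $k$, and we know of no later improvement.

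We reduce the tower to two exponentials. Throughout, $k$ is a positive integer. The constants $C_1,C_2,\ldots$ and those implied by $O(\cdot)$ are absolute and effectively computable.

\begin{thm}\label{th1}
If odd integers $M,N$ satisfy \eqref{eq:pair} for some integers $a,b$, and $\omega(M)\le k$, then
\[
MN<\exp\exp(C_1k^3).
\]
\end{thm}

We also remove the parity assumption. Call a solution of \eqref{eq:pair} \emph{primitive} if there is no prime $2^n-1$ such that $2^{n-1}$ exactly divides one of $M,N$ and $2^n-1$ exactly divides the other.

\begin{thm}\label{th2}
Every primitive solution of \eqref{eq:pair} with $\omega(M)\le k$ satisfies
\[
MN\le\exp\exp\max\{(2k)^{C_2k},\ \omega_1(N)^{3/2}\}.
\]
If $M$ is odd, the term $\omega_1(N)^{3/2}$ can be deleted.
\end{thm}

\begin{rem}
The solutions $(2^n-1,2^{n-1})$ show that primitivity is needed, unless there are only finitely many Mersenne primes. On the other hand, removing the factors $2^{n-1}$ and $2^n-1$ from an imprimitive solution leaves a solution. So every solution becomes primitive after at most two such removals.
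\end{rem}

If $N$ is odd and superperfect, then it is a square, so $\sigma(N)$ is odd. Theorem \ref{th1} applies to $N$ and $\sigma(N)$ in either order.

\begin{cor}
If $N$ is an odd superperfect number with $\omega(N)\le k$ or $\omega(\sigma(N))\le k$, then $N<\exp\exp(C_1k^3)$.
\end{cor}

If $N$ is odd and divides $\sigma(\sigma(N))$, then $N$ and $\sigma(N)$ form a primitive solution. Indeed, a prime $2^n-1$ exactly dividing $N$ forces $2^n\mid\sigma(N)$. Applying Theorem \ref{th2} in both orders gives the following.

\begin{cor}\label{cor2}
Let $N$ be odd with $N\mid\sigma(\sigma(N))$.
\begin{enumerate}
\item If $\omega(N)\le k$, then $N\le\exp\exp((2k)^{C_2k})$.
\item If $\omega(\sigma(N))\le k$, then $N\le\exp\exp\max\{(2k)^{C_2k},\omega_1(N)^{3/2}\}$.
\end{enumerate}
\end{cor}

Part (1) answers Yamada's question with $\omega(N)$ in place of $\omega(\sigma(N))$. Part (2) answers the original question only when $\omega_1(N)<(\log\log N)^{2/3}$.

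For odd perfect numbers with $k$ prime factors, finiteness is due to Dickson \cite{Dic}, an effective bound to Pomerance \cite{Pom2}, and a doubly exponential bound to Heath-Brown \cite{HB}, sharpened by Nielsen \cite{Nie}. Heath-Brown bounds each new prime or prime power in terms of those already found. We use the same procedure. The difficulty is that $\omega(N)$ is not given, so neither is the number of steps. The next theorem resolves this by showing that almost all prime powers in $N$ fall into a few clusters. We write $\lambda(x)=\log\log x$, and call $p^e$ a \emph{component} of $N$ if $p$ is prime, $e\ge1$ and $p^e\,\|\,N$.

\begin{thm}\label{th0}
Let $s$ be a positive integer, $T\ge C_3s^3$, $\omega(\sigma(N))\le s$ and $N^2\le\exp\exp T$. Then $N$ has at most $\exp(O(T^{2/3}))$ components $p^e$ with $e\ge2$. Moreover, there are $O(s)$ closed intervals of length $O(T^{2/3})$ whose union contains $\lambda(p)$ and $\lambda(p^{e+1})$ for all but $O(sT^{2/3})$ of these components.
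\end{thm}

Section \ref{small} treats small exponents by the method of Roth and Ridout on a product of curves $y^2=F(x)$, where the cyclotomic polynomial $F$ may change from factor to factor. The gain from a curve with several points at infinity is in the spirit of Corvaja and Zannier \cite{CZ}. Section \ref{large} treats large exponents by Baker's method with a $2$-descent (compare \cite{Wal}), applied to many linear forms at once. Simultaneous linear forms were used on related problems by Loxton \cite{Lox}. Our additional saving comes from the smallness of $\log(p/(p-1))$. The treatment of Mersenne primes in Section \ref{even} is modelled on the work of Kanold \cite{Kan1} and Pomerance \cite{Pom2} on multiply perfect numbers.

\section{Preliminary lemmas}

We quote four known results. The first is Siegel's lemma \cite[Lemma 2.9.1]{BG}.

\begin{lem}\label{siegel}
A system of at most $n/2$ homogeneous linear equations in $n$ unknowns, with integer coefficients of absolute value at most $A$, where $A\ge1$, has a nonzero solution in integers of absolute value at most $nA$.
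\end{lem}

The second is a special case of Evertse's form of Roth's lemma \cite[Theorem 3]{Ev}. Here $\|P\|$ is the Euclidean norm of the coefficient vector of $P$.

\begin{lem}\label{roth}
Let $t\ge2$ and $0<\theta\le1$. Let $r_1,\ldots,r_t$ be positive integers with $r_i/r_{i+1}\ge2t^2/\theta$ for $i<t$. Let $P\in\Z[x_1,\ldots,x_t]$ be nonzero and of degree at most $r_i$ in $x_i$. Suppose that positive integers $p_1,\ldots,p_t$ satisfy
\[
r_i\log p_i\ge(3t^2/\theta)^t(r_1+\cdots+r_t+\log\|P\|)\qquad(1\le i\le t).
\]
Then some partial derivative of $P$, of order $(j_1,\ldots,j_t)$ with $\sum j_i/r_i\le2t\theta$, is nonzero at $(p_1,\ldots,p_t)$.
\end{lem}

The third is the Harris--FKG inequality \cite{FKG}. A subset of a box of lattice points is \emph{increasing} if it is closed under increasing any coordinate within the box.

\begin{lem}\label{fkg}
In a finite box of lattice points, the density of an intersection of increasing subsets is at least the product of their densities.
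\end{lem}

The last follows from Matveev \cite[Corollary 2.3]{Mat}. It is needed only for Theorem \ref{th2}.

\begin{lem}\label{matveev}
Let $a_1,\ldots,a_n\ge2$ and $b_1,\ldots,b_n$ be integers, and let $B\ge\max\{3,|b_1|,\ldots,|b_n|\}$. If $\sum b_i\log a_i\ne0$, then
\[
\log\Bigl|\sum b_i\log a_i\Bigr|\ge-C_4^n\log B\prod\log a_i .
\]
\end{lem}

In the next two sections, $S$ is a set of at most $s$ primes, where $s\ge1$. An \emph{$S$-unit} means a positive integer composed of primes in $S$, and $v_q$ is the $q$-adic valuation. When a constant is chosen large in a proof, the implied constants in that proof do not depend on it.

\section{The distribution of primes with small exponents}\label{small}

We first prove a gap principle in which the exponents need not be equal.

\begin{lem}\label{gap}
Let $E\ge2$, $t=30s$ and $G=C_5(s+\log E)$, with $C_5$ sufficiently large. There are no primes $p_1,\ldots,p_t$ and integers $2\le e_i\le E$ such that every $\sigma(p_i^{e_i})$ is an $S$-unit and
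\[
\lambda(p_1)\ge tG,\qquad \lambda(p_{i+1})\ge\lambda(p_i)+G\quad(1\le i<t).
\]
\end{lem}

\begin{proof}
Suppose that they exist. Let $F_i$ be the cyclotomic polynomial of order $e_i+1\ge3$. It is reciprocal, its degree is an even number $2g_i\le E$, and $u_i=F_i(p_i)$ is an $S$-unit. Take the branch $F_i(z)^{1/2}=1+\cdots$ in $|z|<1$ and put
\[
y_i(x)=x^{g_i}F_i(1/x)^{1/2}\qquad(|x|>1).
\]
Then $y_i^2=F_i$ and $y_i(p_i)=\sqrt{u_i}$. The field $K=\Q(\sqrt{u_1},\ldots,\sqrt{u_t})$ has degree at most $2^s$. Its automorphisms act on the $\sqrt{u_i}$ by a set $\Sigma\subset\{\pm1\}^t$ of at most $2^s$ sign vectors.

Let $U$ be sufficiently large in terms of all these data, and put
\[
B_i=\Bigl\lceil\frac{U}{g_i\log p_i}\Bigr\rceil,\qquad n_i=g_iB_i,\qquad \Omega=\frac{tU}{\log p_1}.
\]
Thus $U\le n_i\log p_i=U+o(U)$ and $tn_i\le2\Omega$. Terms that are $o(U)$ can be absorbed in $O(\Omega)$.

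\emph{Construction.} Let $\mathcal B$ be the set of integer vectors $\mathbf b$ with $0\le b_i<B_i$ and
\begin{equation}\label{eq:B}
\sum_i\Bigl(b_i-\frac{B_i-1}2\Bigr)v_q(u_i)\ge0\qquad(q\in S).
\end{equation}
Each of these conditions defines an increasing subset of the box. By the symmetry $b_i\mapsto B_i-1-b_i$, that subset has density at least $1/2$. Lemma \ref{fkg} gives $|\mathcal B|\ge2^{-s}\prod B_i$.

For $\epsilon\in\{\pm1\}^t$ put
\[
\Psi_\epsilon(\mathbf x)=\sum_{0\le a_i<2g_i}\ \sum_{\mathbf b\in\mathcal B}c(\mathbf a,\mathbf b)\prod_i x_i^{a_i}\bigl(\epsilon_iy_i(x_i)\bigr)^{b_i}.
\]
There are at least $2^{t-s}\prod n_i$ unknown integers $c(\mathbf a,\mathbf b)$. We can write $\Psi_\epsilon(\mathbf x)=\psi_\epsilon(1/x_1,\ldots,1/x_t)\prod x_i^{n_i+g_i}$, where $c(\mathbf a,\mathbf b)$ is multiplied in $\psi_\epsilon(\mathbf z)$ by the power series
\[
\pm\prod_i z_i^{n_i+g_i-a_i-g_ib_i}F_i(z_i)^{b_i/2}.
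\]
This series is bounded by $\exp(O(\Omega))$ for $|z_i|\le1/2$. Its coefficient of $\mathbf z^{\mathbf j}$ therefore has absolute value at most $2^{|\mathbf j|}\exp(O(\Omega))$, where $|\mathbf j|=\sum j_i$. Since $\sqrt{1+4w}\in\Z[[w]]$, this coefficient lies in $4^{-|\mathbf j|}\Z$.

We require the coefficient of $\mathbf z^{\mathbf j}$ in $\psi_\epsilon$ to vanish whenever $\epsilon\in\Sigma$ and $\sum j_i/n_i\le2t/3$. For these $\mathbf j$ we have $|\mathbf j|\le2\Omega$. The number of equations is at most
\[
(1+o(1))\,2^s\frac{(2t/3)^t}{t!}\prod n_i\le2^s(1.82)^t\prod n_i .
\]
As $(2/1.82)^{30}>16$, this is less than half the number of unknowns. Lemma \ref{siegel} gives a nonzero solution with $\sum|c(\mathbf a,\mathbf b)|\le\exp(O(\Omega))$.

Let $\epsilon\in\Sigma$ and $|x_i-p_i|\le1$, so that $|1/x_i|\le2/p_i$. Every $\mathbf j$ that still occurs in $\psi_\epsilon$ satisfies
\[
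\sum_i j_i\log\frac{p_i}8\ge\Bigl(1-\frac3{\log p_1}\Bigr)\frac{2tU}3=\frac{2tU}3-2\Omega.
\]
The sum of $\prod(4/p_i)^{j_i}$ over these $\mathbf j$ is thus at most $2^t\exp(-2tU/3+2\Omega)$. Since $\prod|x_i|^{n_i+g_i}\le\exp(tU+O(\Omega))$, we get
\begin{equation}\label{eq:smallPsi}
|\Psi_\epsilon(\mathbf x)|\le\exp(tU/3+O(\Omega))\qquad(\epsilon\in\Sigma,\ |x_i-p_i|\le1).
\end{equation}

\emph{Nonvanishing.} Let $P$ be the product of $\Psi_\epsilon$ over all $2^t$ sign vectors. It lies in $\Z[\mathbf x]$ and has degree at most $r_i=2^{t+1}n_i$ in $x_i$. The polynomials $x^aF_i(x)^m$ with $0\le a<2g_i$ have distinct degrees, and $y_i$ is not a rational function. Hence the functions $x^ay_i(x)^b$ with $0\le a<2g_i$ and $b\ge0$ are linearly independent. So no $\Psi_\epsilon$ vanishes identically, and $P\ne0$. Estimating on $|x_i|=2$ and using Parseval's identity, we find $\log\|P\|=O(2^t\Omega)$.

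Take $\theta=1/(100\cdot2^tE)$, so that $3t^2/\theta\le\exp(G/2)$. As $U\to\infty$, the ratio $r_i/r_{i+1}$ tends to a limit that is at least $\exp G$. Also $\log p_1\ge\exp(tG)$, whence
\[
(3t^2/\theta)^t\Bigl(\sum r_i+\log\|P\|\Bigr)=O\bigl(2^ttU\exp(-tG/2)\bigr)\le2^{t+1}U.
\]
Thus Lemma \ref{roth} applies. By Leibniz's rule, $\Psi_{(1,\ldots,1)}$ has a nonzero Taylor coefficient at $(p_1,\ldots,p_t)$ whose order $\mathbf j$ satisfies $\sum j_i/n_i\le t/(25E)$. Let $\alpha$ be this coefficient multiplied by $\prod(4u_i)^{j_i}$.

\emph{Conclusion.} We have $y_i(p_i+4u_iw)\in\sqrt{u_i}\,\Z[[w]]$. Hence $\alpha$ is an integer combination of the numbers $\prod u_i^{b_i/2}$ with $\mathbf b\in\mathcal B$, and its conjugates are obtained in the same way from the $\Psi_\epsilon$ with $\epsilon\in\Sigma$. By \eqref{eq:smallPsi}, Cauchy's inequality and $4u_i\le p_i^{2E}$, each conjugate has absolute value at most
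\[
\exp\bigl((\tfrac13+\tfrac2{25})tU+O(\Omega)\bigr).
\]
Put $\Delta=\prod u_i^{(B_i-1)/4}$. By \eqref{eq:B}, each $\Delta^{-1}\prod u_i^{b_i/2}$ is a fourth root of an integer. So $\alpha^4/\Delta^4$ is a nonzero algebraic integer of $K$, and some conjugate of $\alpha$ has absolute value at least $\Delta$. Since $u_i\ge(p_i-1)^{2g_i}$, we have $\log\Delta\ge tU/2-O(\Omega)$. Therefore
\[
\frac12\le\frac13+\frac2{25}+O\Bigl(\frac1{\log p_1}\Bigr),
\]
which is false when $C_5$ is large.
\end{proof}

For the number of such prime powers a crude bound is enough. As in \cite[Section 3]{Ymd}, we sort them by a large divisor of $\sigma(p^e)$.

\begin{lem}\label{count}
Let $E,T\ge2$. There are $O(TE^2(32s)^s)$ prime powers $p^e$ such that $2\le e\le E$, $\lambda(p)\le T$ and $\sigma(p^e)$ is an $S$-unit.
\end{lem}

\begin{proof}
The primes lie in $O(T)$ intervals $[X,X^{3/2}]$ with $X\ge2$. Fix one interval and one exponent $e$. The congruence $x^{e+1}\equiv1\pmod d$ has at most $2(e+1)^{\omega(d)}$ solutions. So a given $d\ge X^{3/2}$ divides $\sigma(p^e)$ for at most this many $p$ in the interval.

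If $e\ge2s$, then $\sigma(p^e)>X^{2s}$. For some $q\in S$ it is then divisible by the least power of $q$ that is at least $X^{3/2}$. This leaves at most $2s(E+1)$ primes.

If $e<2s$, we use $\sigma(p^e)>X^2$, which gives
\[
\sum_{q\in S}\Bigl\lfloor\frac{2s\,v_q(\sigma(p^e))\log q}{\log X}\Bigr\rfloor\ge3s.
\]
Choose integers $b_q\ge0$ with sum $3s$, each at most the corresponding summand. Let $d$ be the product over $q\in S$ of the least power of $q$ that is at least $X^{b_q/(2s)}$. Then $d\mid\sigma(p^e)$ and $d\ge X^{3/2}$. There are at most $16^s$ vectors $(b_q)$, and hence at most $2\cdot16^s(2s)^s$ primes.
\end{proof}

\section{Large exponents -- proof of Theorem \ref{th0}}\label{large}

The next lemma shows that few of the intervals $[\lambda(p),\lambda(p^e)]$ can have a long common part.

\begin{lem}\label{baker}
Let $t\ge s$, $T\ge3$ and $L,Z\ge1$. Let $p_1<\cdots<p_t$ be primes and $e_1,\ldots,e_t$ positive integers. Suppose that for every $i$ the number $u_i=\sigma(p_i^{e_i})$ is an $S$-unit, $\lambda(p_i^{e_i+1})\le T$, and
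\[
L\log p_i\le Z\le e_i\log p_i .
\]
Then $\log L\le(s/t)\log Z+O(t+\log T)$.
\end{lem}

\begin{proof}
Let $H=\lceil C_6t4^tT^2\rceil$ with $C_6$ large. We assume $L\ge H^9Z^{s/t}$ and derive a contradiction. Note that $H^8\le Z\le\exp T$. Put
\begin{gather*}
V=\lfloor Z/H^2\rfloor,\qquad A=V/H,\qquad D_i=\lceil A/\log p_i\rceil,\\
J_0=\lceil2T\rceil,\qquad W=2(J_0+1)V,\qquad \Omega=tT^2V.
\end{gather*}
Then $D_i\ge L/(2H^3)$ and $W+1\le HV\le Z$.

Put $w_i=p_i/(p_i-1)$. Let $\mathcal N$ be the set of integer vectors $\nu=(x_1,\ldots,x_t,y_1,\ldots,y_t)$ with $0\le x_i,y_i<D_i$. Define
\[
\gamma(\nu)=\prod_i p_i^{x_i}w_i^{y_i},\qquad \xi_q(\nu)=\sum_i\frac{x_iv_q(u_i)}{e_i},\qquad \eta_i(\nu)=y_i-\frac{x_i}{e_i}.
\]
From $u_i=p_i^{e_i}w_i(1-p_i^{-e_i-1})$ and $x_i\le e_i$ we get
\begin{equation}\label{eq:log}
\log\gamma(\nu)=\sum_{q\in S}\xi_q(\nu)\log q+\sum_i\eta_i(\nu)\log w_i+\delta(\nu),
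\end{equation}
where $0\le\delta(\nu)\le t\exp(-Z)\le t\exp(-H^2V)$.

The numbers $\log\gamma$, $\xi_q\log q$, $\xi_q$ and $|\eta_i|$ all lie between $0$ and $3tA\le\exp T$. The $\xi_q$ and $\eta_i$ have the common denominator $d=e_1\cdots e_t\le\exp(2tT)$. The numerator and denominator of any $\gamma(\nu)/\gamma(\nu')$ divide
\[
\Gamma=\prod_i\bigl(p_i^2(p_i-1)\bigr)^{D_i-1}\le\exp(3tA).
\]
Give each variable $\xi_q$ weight $1$, and give $\eta_i$ weight $1+H^{-2}\log p_i$. If $\m$ is a monomial in these variables of weight at most $W$, then $d^W\m(\nu)\in\Z$. Moreover $|\m(\nu)|$, $d^W$, $\Gamma^H$ and $|\mathcal N|$ are all at most $\exp(O(\Omega))$.

\emph{Construction.} Let $\mathcal H=\{1,3,\ldots,2H-1\}$. Consider the equations
\[
\sum_{\nu\in\mathcal N}c(\nu)\m(\nu)\gamma(\nu)^h=0\qquad(h\in\mathcal H,\ \m\text{ of weight}\le W).
\]
Their number is at most
\[
H(W+1)^s\prod_i\Bigl(1+\frac{H^2W}{\log p_i}\Bigr)\le HZ^s(2H^4)^t\prod_iD_i.
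\]
The number of unknowns is $\prod D_i^2\ge Z^s(H^6/2)^t\prod D_i$. By Lemma \ref{siegel} there is a nonzero integer solution with $\sum|c(\nu)|\le\exp(O(\Omega))$. Fix $\nu_0$ with $c(\nu_0)\ne0$.

\emph{Descent.} Let $\mathcal N_J$ consist of those $\nu$ for which the positive number $\rho_J(\nu)=(\gamma(\nu)/\gamma(\nu_0))^{1/2^J}$ is rational. We claim that for $0\le J\le J_0$,
\begin{equation}\label{eq:desc}
\sum_{\nu\in\mathcal N_J}c(\nu)\m(\nu)\rho_J(\nu)^h=0\qquad(h\in\mathcal H,\ \m\text{ of weight}\le W-2JV).
\end{equation}
This holds for $J=0$. Assume it for some $J<J_0$. Take $\m$ of weight at most $W-2(J+1)V$ and put
\[
\phi(z)=\sum_{\nu\in\mathcal N_J}c(\nu)\m(\nu)\rho_J(\nu)^z .
\]
Then $|\phi(z)|\le\exp(O(\Omega))$ for $|z|\le10H$.

Let $0\le j<V$ and $h\in\mathcal H$. By \eqref{eq:log}, $2^J\log\rho_J(\nu)$ is a sum of at most $s+t+2$ terms, one of which is the constant $-\log\gamma(\nu_0)$. Expand its $j$-th power in the expression for $\phi^{(j)}(h)$. This gives at most $(4t)^V$ products.

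A product without the factor $\delta$ is a constant times a monomial. If this monomial has weight at most $2V$, its contribution vanishes by \eqref{eq:desc}. If its weight exceeds $2V$, the exponents $\kappa_i$ of the $\eta_i$ satisfy $\sum\kappa_i\log p_i>H^2V$. Since $\log w_i\le2/p_i$, the product then contains the factor
\[
\prod(\log w_i)^{\kappa_i}\le2^V\exp(-H^2V).
\]
Every remaining product contains $\delta(\nu)\le t\exp(-H^2V)$. All other factors have absolute value at most $\exp T$. Therefore
\begin{equation}\label{eq:der}
|\phi^{(j)}(h)|\le\exp(-H^2V+O(\Omega)).
\end{equation}

Let $z_0=h_0/2$ with $h_0\in\mathcal H$. Put $\Pi(z)=\prod_{h\in\mathcal H}(z-h)^V$, and let $\phi_h$ be the Taylor polynomial of $\phi$ at $h$ of order $V-1$. By the residue theorem,
\[
2\pi i\,\frac{\phi(z_0)}{\Pi(z_0)}=\int_{|z|=10H}\frac{\phi(z)\,dz}{(z-z_0)\Pi(z)}-\sum_{h\in\mathcal H}\int_{|z-h|=1/4}\frac{\phi_h(z)\,dz}{(z-z_0)\Pi(z)}.
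\]
Here $|\Pi(z_0)|\le(2H)^{HV}$. On the large circle, $|\Pi(z)|\ge(8H)^{HV}$. On the small circles, $|\Pi(z)|\ge4^{-V}$ and $|z-z_0|\ge1/4$. Together with \eqref{eq:der}, this gives
\[
|\phi(z_0)|\le\exp(-HV+O(\Omega)).
\]

The rational numbers $\rho_J(\nu)$, $\nu\in\mathcal N_J$, generate a free abelian group of rank at most $2t$. So their square roots generate a field $K$ of degree at most $4^t$. Each $\Gamma\rho_J(\nu)^{1/2}$ is an algebraic integer, since its $2^{J+1}$-th power is an integer. Hence $d^W\Gamma^{2H}\phi(z_0)$ is an algebraic integer of $K$. Its conjugates have absolute value at most $\exp(O(\Omega))$, so its norm has absolute value at most
\[
\exp(-HV+O(4^t\Omega))<1,
\]
by the choice of $H$. Thus $\phi(z_0)=0$. Now take the trace to $\Q$. As $h_0$ is odd, the trace of $\rho_J(\nu)^{h_0/2}$ is zero unless $\nu\in\mathcal N_{J+1}$. We obtain \eqref{eq:desc} for $J+1$, which proves the claim.

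\emph{Conclusion.} Since $2^{2^{J_0}}>\Gamma$, every $\nu\in\mathcal N_{J_0}$ has $\gamma(\nu)=\gamma(\nu_0)$. Hence
\begin{equation}\label{eq:last}
\sum_{\nu\in\mathcal N_{J_0}}c(\nu)\m(\nu)=0\qquad(\m\text{ of weight}\le2V).
\end{equation}
Denote the coordinates of $\nu_0$ by $x_i^0,y_i^0$. For $\nu\ne\nu_0$ in $\mathcal N_{J_0}$, take the largest $i$ with $(x_i,y_i)\ne(x_i^0,y_i^0)$. Comparing the powers of $p_i$ in $\gamma(\nu)=\gamma(\nu_0)$ gives $x_i+y_i=x_i^0+y_i^0$. So $y_i\ne y_i^0$ and $\eta_i(\nu)-\eta_i(\nu_0)=(y_i-y_i^0)(1+1/e_i)$. The polynomial
\[
\prod_{i=1}^t\ \prod_{\substack{0\le y<D_i\\ y\ne y_i^0}}\bigl(\eta_i-\eta_i(\nu_0)-(y-y_i^0)(1+1/e_i)\bigr)
\]
therefore vanishes on $\mathcal N_{J_0}\setminus\{\nu_0\}$, but not at $\nu_0$. Its monomials have weight at most $3tA\le2V$. Now \eqref{eq:last} gives $c(\nu_0)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th0}]
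Let $S$ be the set of prime factors of $\sigma(N)$. Put $\Lambda=T^{2/3}$ and $E=\exp(2\Lambda)$.

For each component with $e>E$, choose an integer $j$ with
\[
\lambda(p)+\Lambda\le j\Lambda\le\lambda(p)+2\Lambda .
\]
The right side is at most $\lambda(p^e)\le T$, so $1\le j\le T^{1/3}$. Suppose that $t=\lceil2sT^{1/3}\rceil$ components have the same $j$. Lemma \ref{baker} with $L=\exp\Lambda$ and $Z=\exp(j\Lambda)$ gives $\Lambda\le\Lambda/2+O(sT^{1/3})$. This contradicts $T\ge C_3s^3$ when $C_3$ is large. Hence only $O(sT^{2/3})$ components have $e>E$. These are the exceptions.

By Lemma \ref{count}, at most $\exp(O(\Lambda))$ components have $2\le e\le E$. Let $G=O(\Lambda)$ be as in Lemma \ref{gap}, and consider the values $\lambda(p)$ for these components. Those below $30sG$ are covered by $30s+1$ intervals of length $G$. Cover the others greedily from the left by intervals of length $G$. Lemma \ref{gap} shows that fewer than $30s$ are used. Finally, $\lambda(p^{e+1})\le\lambda(p)+2\Lambda+1$, so it suffices to extend every interval to the right by $2\Lambda+1$.
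\end{proof}

\section{Approximation of $ab$ by partial products}\label{appr}

For the rest of the proofs, let $M,N$ satisfy \eqref{eq:pair} with $\omega(M)\le k$ and $MN>1$. Put
\[
T=\lambda(M^2N^2),\qquad s=k+\lceil5\log T\rceil .
\]
In both theorems we may assume $T\ge C_7k^3$ with $C_7$ large. Then $T\ge C_3s^3$. The classical estimate $\sigma(n)/n=O(\log\log3n)$ gives
\[
ab=\frac{\sigma(M)}M\cdot\frac{\sigma(N)}N\le T^3,
\]
so $\omega(\sigma(N))=\omega(aM)\le s$. We may also assume that
\begin{equation}\label{eq:om1}
\omega_1(N)\le T^{2/3}.
\end{equation}
Indeed, every odd prime exactly dividing $N$ contributes a factor $2$ to $aM$. For odd $M$ this gives $\omega_1(N)\le1+v_2(a)$, and \eqref{eq:om1} follows. For even $M$, Theorem \ref{th2} is trivial if \eqref{eq:om1} fails.

From now on, a component means a component of $M$ or of $N$. Those of $M$ are kept distinct from those of $N$, even when they are equal as numbers. Each component $p^e$ has two \emph{marks}, $p$ and $p^{e+1}$. Marks are counted with multiplicity, and no number is a mark more than twice.

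By Theorem \ref{th0} and \eqref{eq:om1}, the number $R$ of marks is at most $\exp(O(T^{2/3}))$. In particular $4R\le\exp T$. Also, for all but $O(sT^{2/3})$ marks $z$, the value $\lambda(z)$ lies in one of $O(s)$ closed intervals of length $O(T^{2/3})$.

Let $z^*$ be the largest mark. For real $X\ge1$ put
\[
\mu(X)=T+\sum_{\text{marks }z\le X}\log z,\qquad f(X)=\log\mu(X).
\]
Since $\mu(z^*)\ge\log MN$, we have
\begin{equation}\label{eq:ends}
f(1)=\log T,\qquad f(z^*)\ge T-1 .
\end{equation}
For $1\le X<z^*$, let $X^+$ be the least mark exceeding $X$. With products taken over components, put
\begin{equation}\label{eq:beta}
\beta(X)=\frac{\prod_{p^{e+1}>X}(1-p^{-e-1})}{\prod_{p>X}(1-p^{-1})}
=ab\,\frac{\prod_{p\le X}(1-p^{-1})}{\prod_{p^{e+1}\le X}(1-p^{-e-1})}.
\end{equation}
Call $X$ \emph{degenerate} if $\beta(X)=1$.

\begin{lem}\label{walk}
If $1\le X_1\le X_2\le z^*$ and no number in $[X_1,X_2)$ is degenerate, then $f(X_2)\le f(X_1)+O(sT^{2/3})$.
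\end{lem}

\begin{proof}
Let $X\in[X_1,X_2)$. By the second expression in \eqref{eq:beta}, $\beta(X)$ has denominator at most $D$, the product of the marks up to $X$. Hence $|\log\beta(X)|\ge1/(2D)$. The first expression gives $|\log\beta(X)|\le2R/X^+$. Thus $X^+\le4RD$, and so
\[
\log X^+\le\mu(X).
\]

Start at $X=X_1$, and repeat the following step while there is a mark in $(X,X_2]$. If $\lambda(X^+)$ lies in none of our intervals, move to $X^+$. This multiplies $\mu$ by at most $3$, and happens $O(sT^{2/3})$ times.

If $\lambda(X^+)$ lies in one of the intervals $I$, move to the smaller of $X_2$ and $\exp\exp(\max I)$. Every mark $z$ passed in this step has $\log z\le\exp(|I|)\mu(X)$. So $\mu$ is multiplied by at most $1+R\exp|I|=\exp(O(T^{2/3}))$. This happens at most once for each of the $O(s)$ intervals.
\end{proof}

Call a component $p^e$ \emph{open} at $X$ if $p\le X<p^{e+1}$. For degenerate $X$, the equation $\beta(X)=1$ reads
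\begin{equation}\label{eq:deg}
\prod_{p^e\text{ open}}\Bigl(1-\frac1{p^{e+1}}\Bigr)\prod_{r^g:\ r>X}\frac{\sigma(r^g)}{r^g}=1,
\end{equation}
where $r^g$ also runs over components. At least one component is then open. Otherwise, since $X<z^*$, the second product would be nonempty and the left side would exceed $1$.

\section{Proof of Theorem \ref{th1}}

Suppose that $M$ and $N$ are odd. At a degenerate $X$, the left side of \eqref{eq:deg} would be an even integer divided by an odd one. So no $X$ is degenerate. Lemma \ref{walk} and \eqref{eq:ends} give
\[
T-1\le\log T+O(sT^{2/3}).
\]
Hence $T=O(s^3)=O(k^3+\log^3T)$, and therefore $T=O(k^3)$. \qed

\section{Proof of Theorem \ref{th2}}\label{even}

When $MN$ is even, degenerate values may occur. We bound the gap that follows one.

\begin{lem}\label{jump}
Suppose that the solution is primitive and that $X$ is degenerate. Let $Q\ge T^3$ be an upper bound for the prime factors of $M$ not exceeding $X$. Then $\lambda(X^+)\le C_8s\lambda(Q)$.
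\end{lem}

\begin{proof}
Put $Y=X^+$, and suppose that $\lambda(Y)>C_8s\lambda(Q)$ with $C_8$ large. Then $Y>Q\ge\max\{ab,10s\}$. Call $p$ an open prime if some component $p^e$ is open at $X$.

First, every open prime is at most $Q$. Indeed, $\beta(X)=1$ gives
\[
ab=\prod_{p^{e+1}\le X}\frac{\sigma(p^e)}{p^e}\prod_{p^e\text{ open}}\frac p{p-1}.
\]
The largest open prime divides none of the denominators $p-1$. So it either divides $ab$ or is also the prime of a component in the first product. In the second case it divides both $M$ and $N$. In either case it is at most $Q$.

Next, at most $5s$ components are open. If $4s$ components of $N$ were open, Lemma \ref{baker} would apply with $t=4s$, $Z=\frac12\log Y$ and $L=Z^{1/2}$. It would give $\log Z=O(s)$, contrary to our assumption. And $M$ has at most $k\le s$ components.

Write $x=p^{e+1}$ for an open component $p^e$. By \eqref{eq:deg}, each prime factor of $x-1$ is an open prime or is at least $Y$. Call the component \emph{tight} if $x-1=cr$, where $r\ge Y$ is prime and $c\le10s$. In that case $r$ is the only prime factor of $x-1$ that is at least $Y$, and we call it the \emph{partner} of the component.

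We claim that, for each open component, $x-1$ has a prime factor $r\ge Y$ that is not the partner of another tight component of the same number ($M$ or $N$). Suppose otherwise. Then
\[
x-1=v\prod_ir_i^{a_i},\qquad x_i-1=c_ir_i,
\]
where $v$ is composed of open primes and the $x_i$ come from other tight components of the same number. The product may be empty. Consider
\[
\tau=\frac xv\prod_i\Bigl(\frac{c_i}{x_i}\Bigr)^{a_i}=\Bigl(1-\frac1x\Bigr)^{-1}\prod_i\Bigl(1-\frac1{x_i}\Bigr)^{a_i}.
\]
The prime $p$ divides $x$, but it divides neither $v$ nor any $x_i$. So $\tau\ne1$. As $\sum a_i\le2\exp T$, the second expression gives $|\log\tau|\le6\exp(T)/Y$. By the first expression, $\log\tau$ is a linear form in the logarithms of at most $10s$ integers in $[2,Q]$, with integer coefficients of absolute value at most $\exp(3T)$. Lemma \ref{matveev} yields
\[
\log Y\le T+2+3T(C_4\log Q)^{10s}.
\]
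Since $\log T\le s$, this gives $\lambda(Y)=O(s\lambda(Q))$, a contradiction. The claim follows.

For each open component $p^e$, choose a prime $r$ as in the claim. Since $r>\max\{p,ab\}$, it divides $\sigma(p^e)$, and by \eqref{eq:pair} it divides the other one of $M,N$. Attach $p^e$ to the component $r^g$ of that other number. The left side of \eqref{eq:deg} is now the product, over the components $r^g$ with $r>X$, of
\begin{equation}\label{eq:group}
\frac{\sigma(r^g)}{r^g}\prod_{p^e\text{ attached to }r^g}\Bigl(1-\frac1{p^{e+1}}\Bigr).
\end{equation}

If no tight component is attached to $r^g$, then every attached component has $p^{e+1}>10sr$. So \eqref{eq:group} is at least $(1+1/r)(1-1/(2r))>1$. If a tight component is attached, it is the only one attached, by the choice of the primes. Then \eqref{eq:group} is at least
\[
\Bigl(1+\frac1r\Bigr)\Bigl(1-\frac1{cr+1}\Bigr)\ge1,
\]
and it equals $1$ only when $g=c=1$.

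The whole product is $1$, and some component is open. So some open component has $p^{e+1}-1=r$, where $r$ exactly divides the other number. As $p-1$ is a proper divisor of the prime $r$, we have $p=2$. This contradicts primitivity.
\end{proof}

We now prove the theorem. Let $X_1<\cdots<X_m$ be the prime factors of $M$, where $m\le k$, and put $X_0=1$ and $X_{m+1}=z^*$. We show that
\begin{equation}\label{eq:rec}
f(X_{j+1})\le C_9s\bigl(f(X_j)+T^{2/3}\bigr)\qquad(0\le j\le m).
\end{equation}

If no number in $[X_j,X_{j+1})$ is degenerate, this follows from Lemma \ref{walk}. Otherwise let $Y\le X_{j+1}$ be the largest value of $X^+$ for degenerate $X$ in that range. Take $Q=\max\{T^3,X_j\}$, so that $\lambda(Q)\le f(X_j)$. Lemma \ref{jump} gives $\lambda(Y)\le C_8sf(X_j)$. Since $\mu(Y)\le T+R\log Y$, it follows that
\[
f(Y)\le C_8sf(X_j)+O(T^{2/3}).
\]
No number in $[Y,X_{j+1})$ is degenerate, so Lemma \ref{walk} gives \eqref{eq:rec} in this case too.

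From \eqref{eq:ends} and \eqref{eq:rec} we obtain $T-1\le(2C_9s)^{k+1}T^{2/3}$. Thus $\log T=O(k\log2k+k\log\log T)$, which implies $\log T=O(k\log2k)$. \qed

\section{Concluding remarks}

We have not settled Yamada's question in full. By Corollary \ref{cor2}, a negative answer would require infinitely many solutions with $\omega(\sigma(N))$ fixed and $\omega_1(N)\ge(\log\log N)^{2/3}$. Our method does not control the primes dividing $N$ exactly once, because Lemma \ref{gap} needs a polynomial of even degree, while $\sigma(p)=p+1$ is linear.

The bound $\exp\exp(C_1k^3)$ is still larger than the bound $\exp\exp(O(k))$ known for odd perfect numbers. The exponent $3$ comes from balancing the lengths of the intervals in Lemma \ref{gap} against the number of exceptions allowed by Lemma \ref{baker}. We do not know whether it can be lowered to $1$.

\end{document}
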